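\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand\br{\mathbb{R}}
\newcommand\ag{\mathfrak a}
\newcommand\eg{\mathfrak e}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\vg{\mathfrak v}
\newcommand\wg{\mathfrak w}
\newcommand\z{\mathfrak z}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\ip{\<\cdot,\cdot\>}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{GeoL}{Geodesic Lemma \cite{DK}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Structure of geodesic orbit nilmanifolds]{Short proofs of the structure theorems for pseudo-Riemannian geodesic orbit nilmanifolds}
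\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Nikolayevsky, Wolf and Zhang proved two theorems on a geodesic orbit nilmanifold of signature $(n-2,2)$ with nilpotent Lie algebra $\n$. If the metric is nondegenerate on $[\n,\n]$, then $\n$ is abelian or $2$-step nilpotent. If it is degenerate, then $\n$ is a double extension of the algebra of a Lorentz or Riemannian geodesic orbit nilmanifold. We give short, coordinate-free proofs of both. The first theorem comes from a single quadratic identity, with no auxiliary Euclidean structure. The second comes from choosing an isotropic subspace as deep as possible in the lower central series. That argument has no cases, and it proves the double extension theorem in every signature.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
\label{s:intro}

Let $G$ be a Lie group acting transitively by isometries on a connected pseudo-Riemannian manifold $(M=G/H,ds^2)$. One calls $M$ a \emph{$G$-geodesic orbit manifold}, or \emph{$G$-$GO$}, when each geodesic is, up to parametrisation, an orbit of a $1$-parameter subgroup of $G$. The book \cite{BN} covers the Riemannian theory.

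In this paper a \emph{$G$-$GO$ nilmanifold} is such a space with $G=N\rtimes H$, where $N$ is nilpotent and $H$ acts on $N$ by isometric automorphisms. The decomposition $\g=\h\oplus\n$ is then reductive, and $ds^2$ corresponds to a nondegenerate inner product $\ip$ on $\n$. Each $A\in\h$ acts on $\n$ as a skew-symmetric derivation, written $T\mapsto AT$. A subspace of $\n$ is \emph{invariant} if $\h$ preserves it. We put
\[
\n'=[\n,\n],\qquad \vg=(\n')^\perp .
\]
The metric is \emph{trans-Lorentz} if it has signature $(n-2,2)$, that is, exactly two negative squares. For nilmanifolds the standard criterion for the $GO$ property reads as follows.

\begin{GeoL}
The space $(N\rtimes H)/H$ is $G$-$GO$ if and only if for each $T\in\n$ there are $A\in\h$ and $k\in\br$ with
\begin{equation}\label{eq:go}
\<[T,T']+AT',T\>=k\<T,T'\>\qquad\text{for all }T'\in\n .
\end{equation}
\end{GeoL}

Putting $T'=T$ shows that $k=0$ when $T$ is non-null.

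Gordon showed that Riemannian $GO$ nilmanifolds are at most $2$-step nilpotent \cite[Theorem~2.2]{Gor}. Lorentz nilmanifolds were studied in \cite{CWZ} and \cite{NW}, and trans-Lorentz ones by Chen, Nikolayevsky, Wolf and Zhang \cite{CNWZ}. Our purpose is to simplify the proofs of the two main theorems of \cite{CNWZ}. Section~\ref{s:nondeg} proves the first.

\begin{theorem}\label{th:nondeg}
Let $(M=G/H,ds^2)$, $G=N\rtimes H$, be a trans-Lorentz $G$-$GO$ nilmanifold for which $\ip|_{\n'}$ is nondegenerate. Then $N$ is abelian or $2$-step nilpotent.

The conclusion holds in any signature if $\n'$ is definite, or if $\vg$ is definite or Lorentz.
\end{theorem}

The proof in \cite{CNWZ} goes through Iwasawa decompositions and a case analysis of abelian subalgebras of $\mathfrak{so}(m-2,2)$. The closest earlier work, and the shortest earlier proof known to us, is due to Chen, Zhang and Zhu \cite[Section~2.1]{CZZ}, who also obtained the second assertion. They fix a timelike $Y\in\vg$ and combine two solutions of \eqref{eq:go} to get an element of the stabiliser $\h_Y$. They then construct an $\h_Y$-invariant Euclidean inner product on $\n$, by realising $\n$ as a quotient of a truncated tensor algebra, and show that $\ad Y|_{\n'}$ is skew-symmetric for it.

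We too fix $Y$ and play skew-symmetry against nilpotency, an idea that goes back to \cite{Gor}. However, we need neither the stabiliser nor a new inner product on $\n$. We pull back the given metric by the adjoint of $\ad Y\colon\vg\to\n'$, and the required skew-symmetry is the single computation \eqref{eq:key}.

\begin{remark}
The signature hypotheses cannot be relaxed in the obvious way: there is a $4$-step example with $\n'$ Lorentz and $\vg$ of signature $(3,2)$ \cite[Section~3]{CZZ}.
\hfill$\diamondsuit$\end{remark}

The second theorem concerns double extensions, a notion that originates in \cite{MR}. We use it in the sense of \cite[Section~3]{CNWZ}. Suppose that $\eg$ is an invariant subspace of dimension $d\ge1$ with
\begin{equation}\label{eq:de}
\eg\subset\n'\subset\eg^\perp,\qquad [\eg,\eg^\perp]=0 .
\end{equation}
Then $\eg^\perp$ is an ideal of $\n$, and $\m_0=\eg^\perp/\eg$ is a nilpotent Lie algebra with an induced nondegenerate inner product. One says that $(\n,\ip)$ is a \emph{$2d$-dimensional double extension} of $\m_0$. Section~\ref{s:double} proves the following.

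\begin{theorem}\label{th:deg}
Let $(M=G/H,ds^2)$, $G=N\rtimes H$, be a $G$-$GO$ nilmanifold of any signature $(p,q)$ for which $\ip|_{\n'}$ is degenerate. Then, for some $d\ge1$, $(\n,\ip)$ is a $2d$-dimensional double extension of the metric Lie algebra of a $GO$ nilmanifold of signature $(p-d,q-d)$.

In particular, if $M$ is trans-Lorentz, then either $d=1$ and the smaller nilmanifold is Lorentz, or $d=2$ and it is Riemannian.
\end{theorem}

This was proved for $q=1$ in \cite[Theorem~3]{NW}, for $q=2$ in \cite[Theorem~2]{CNWZ}, and for $q=3$ in \cite{CZZ}. The last two proofs separate the possible configurations of the degenerate form $\ip|_{\n'}$. As far as we know, the statement for general $(p,q)$ is new.

\section{Proof of Theorem 1: Nondegenerate $[\n,\n]$ is central}
\label{s:nondeg}

From now on $M$ is a $G$-$GO$ nilmanifold. Sums, intersections, brackets and orthogonal complements of invariant subspaces are invariant. We use two standard properties of nilpotent Lie algebras: a subspace $W$ with $W+\n'=\n$ generates $\n$, and $[\n,V]\ne V$ for every nonzero ideal $V$. The next two lemmas are familiar, and neither assumes that $\n'$ is nondegenerate.

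\begin{lemma}\label{l:skew}
If $V\subset\n$ is invariant, then $\<[S,T],T\>=0$ for all $S\in V$ and $T\in V^\perp$.
\end{lemma}

\begin{proof}
Put $T'=S$ in \eqref{eq:go}. Both $S$ and $AS$ are orthogonal to $T$.
\end{proof}

\begin{lemma}\label{l:nil}
Let $F$ be a nilpotent operator that is skew-symmetric for a semidefinite symmetric bilinear form. Then the image of $F$ lies in the radical of the form.
\end{lemma}

\begin{proof}
The operator $F$ preserves the radical. The induced operator on the quotient is nilpotent and is skew-symmetric for a definite form, so it vanishes.
\end{proof}

For the rest of this section $\n'$ is nondegenerate. Then $\n=\vg\oplus\n'$, and $\vg$ generates $\n$. By Lemma~\ref{l:skew}, $\ad Y|_{\n'}$ is skew-symmetric for $Y\in\vg$. Since commutators of skew-symmetric operators are skew-symmetric,
\begin{equation}\label{eq:skew}
\<[T,X],X\>=0\qquad\text{for all }T\in\n,\ X\in\n'.
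\end{equation}

\begin{proposition}\label{p:engel}
If $Y\in\vg$ is non-null and $\vg\cap Y^\perp$ is definite, then $[Y,[Y,\vg]]=0$.
\end{proposition}

\begin{proof}
Define $P\colon\n'\to\vg$ by
\[
\<PX,Y'\>=\<X,[Y,Y']\>\qquad(X\in\n',\ Y'\in\vg).
\]
Taking $Y'=Y$ shows that $P$ takes values in $\vg\cap Y^\perp$. Hence the form $b(X,X')=\<PX,PX'\>$ on $\n'$ is semidefinite, with radical $\Ker P$.

Let $X\in\n'$ be so small that $T=X+Y$ is non-null, and choose $A$ as in \eqref{eq:go}. For all $T'\in\n$ we have, by \eqref{eq:skew},
\[
\<AT,T'\>=\<[T,T'],T\>=\<[X+Y,T'],X\>=\<[Y,T'],X\>.
\]
Taking $T'$ in $\vg$ and then in $\n'$ gives
\begin{equation}\label{eq:A}
AY=PX,\qquad AX=-[Y,X].
\end{equation}
Write $U=AY=PX$. Since $A$ is a derivation, $A[Y,U]=[U,U]+[Y,AU]=[Y,AU]$. Therefore
\begin{equation}\label{eq:key}
b([Y,X],X)=-\<AX,[Y,U]\>=\<X,[Y,AU]\>=\<U,AU\>=0 .
\end{equation}
The left side is homogeneous in $X$, so it vanishes on all of $\n'$. Thus the nilpotent operator $\ad Y|_{\n'}$ is skew-symmetric for $b$, and Lemma~\ref{l:nil} gives $P[Y,X]=0$ for all $X\in\n'$. By \eqref{eq:skew}, for $X\in\n'$ and $Y'\in\vg$,
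\[
\<X,[Y,[Y,Y']]\>=-\<[Y,X],[Y,Y']\>=-\<P[Y,X],Y'\>=0 .
\]
The claim follows because $\n'$ is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nondeg}]
In the trans-Lorentz case, either $\n'$ is positive definite or $\vg$ has at most one negative square. So it is enough to prove the second assertion. If $\n'$ is definite, then $[\n,\n']=0$ by \eqref{eq:skew} and Lemma~\ref{l:nil}.

If $\vg$ is definite or Lorentz, then Proposition~\ref{p:engel} applies to a nonempty open set of $Y\in\vg$, namely the nonzero or the timelike vectors. The polynomial identity $[Y,[Y,Y']]=0$ therefore holds for all $Y,Y'\in\vg$. So $[Y_1,[Y_2,Y_3]]$ is alternating on $\vg$, and the Jacobi identity becomes $3[Y_1,[Y_2,Y_3]]=0$. As $\vg$ generates $\n$, we conclude that $[\n,[\n,\n]]=0$.
\end{proof}

\begin{remark}
Equations \eqref{eq:skew} and \eqref{eq:A} are the common starting point of \cite{CWZ,NW,CNWZ,CZZ}. The new step is \eqref{eq:key}.
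\hfill$\diamondsuit$\end{remark}

\section{Proof of Theorem 2: Degenerate $[\n,\n]$ gives a double extension}
\label{s:double}

We first check that the $GO$ property passes to $\m_0$. This is \cite[Lemma~6]{CNWZ}, and we include the proof.

\begin{lemma}\label{l:de}
Let $\eg$ be an invariant subspace of dimension $d$ satisfying \eqref{eq:de}. Let $N_0$ be the simply connected group with Lie algebra $\m_0=\eg^\perp/\eg$, equipped with the induced left-invariant metric, and let $H_0$ be the identity component of its group of isometric automorphisms. Then $N_0$ is an $(N_0\rtimes H_0)$-$GO$ nilmanifold of signature $(p-d,q-d)$.
\end{lemma}

\begin{proof}
The signature is as stated because $\eg$ is totally isotropic. Each $A\in\h$ preserves $\eg$ and $\eg^\perp$, so it induces a skew-symmetric derivation of $\m_0$, that is, an element of the Lie algebra of $H_0$. For $T,T'\in\eg^\perp$, equation \eqref{eq:go} then descends to the same equation on $\m_0$. Now apply the Geodesic Lemma.
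\end{proof}

Suppose that $\n'$ is degenerate, so that $\vg\cap\n'\ne0$. Write $\n^1=\n$ and $\n^{j+1}=[\n,\n^j]$ for the lower central series, and let $r\ge2$ be the largest integer with $\vg\cap\n^r\ne0$. Every subspace $\eg\subset\vg\cap\n^r$ satisfies $\eg\subset\n'\subset\eg^\perp$. Hence Theorem~\ref{th:deg} follows from Lemma~\ref{l:de} and the next proposition.

\begin{proposition}\label{p:centre}
If $\eg$ is a minimal nonzero invariant subspace of $\vg\cap\n^r$, then $[\eg,\eg^\perp]=0$.
\end{proposition}

The proof uses Chevalley's theorem: for any Lie algebra over a field of characteristic zero, the tensor product of two finite-dimensional completely reducible modules is completely reducible \cite[Ch.~I, \S6, no.~5]{Bou}. The trans-Lorentz case does not need it; see Remark~\ref{rem:elem}.

\begin{proof}
Put $\ag=\n^{r+1}$ and $\wg=\ag^\perp$, and let $\z$ be the centre of $\n$. By the choice of $r$ we have $\ag\cap\vg=0$. Taking orthogonal complements gives $\wg+\n'=\n$, so $\wg$ generates $\n$.

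Every invariant subspace $V\subset\n^r$ satisfies
\begin{equation}\label{eq:V}
[V,\wg\cap V^\perp]\subset V .
\end{equation}
Indeed, let $S\in V$, $T\in\wg\cap V^\perp$ and $T'\in V^\perp$. Polarising Lemma~\ref{l:skew} gives $\<[S,T],T'\>=-\<[S,T'],T\>$, and this is zero because $[S,T']\in\ag$. We apply \eqref{eq:V} twice.

First let $V$ be an irreducible $\h$-submodule of $\ag$. Then $\wg\subset V^\perp$, so $[V,\wg]\subset V$, and $V$ is an ideal because $\wg$ generates $\n$. The subspace $[\n,V]$ is invariant and properly contained in $V$, so it is zero. Hence \emph{every completely reducible $\h$-submodule of $\ag$ lies in $\z$}.

Next let $V=\eg$, and put $\wg_0=\wg\cap\eg^\perp$. Then
\begin{equation}\label{eq:w0}
[\eg,\wg_0]\subset\eg\cap\ag=0 .
\end{equation}
Since $\wg+\eg^\perp=\n$, the inner product identifies the $\h$-module $\wg/\wg_0$ with $\eg^*$. By \eqref{eq:w0}, the bracket induces a surjective homomorphism of $\h$-modules
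\[
\eg\otimes\eg^*\longrightarrow[\eg,\wg]\subset\ag .
\]
The modules $\eg$ and $\eg^*$ are irreducible, so $\eg\otimes\eg^*$ and its quotient $[\eg,\wg]$ are completely reducible. Therefore $[\eg,\wg]\subset\z$.

The image of $\eg$ in $\n/\z$ thus commutes with a generating set, and so $[\eg,\n]\subset\z$. The Jacobi identity now gives $[\eg,\n']=0$. Finally, $\eg^\perp=\wg_0+\n'$, because $\n=\wg+\n'$ and $\n'\subset\eg^\perp$. Together with \eqref{eq:w0}, this proves that $[\eg,\eg^\perp]=0$.
\end{proof}

\begin{remark}\label{rem:elem}
In trans-Lorentz signature $\dim\eg\le2$, and Chevalley's theorem can be avoided. If $\dim\eg=1$, then $\eg\otimes\eg^*$ is one-dimensional, hence irreducible. If $\dim\eg=2$, then the ideal $\eg^\perp$ is semidefinite with radical $\eg$, and Lemmas~\ref{l:skew} and~\ref{l:nil} give directly $[\eg,\eg^\perp]\subset\eg\cap\ag=0$.

For $\eg=\br e$, the homomorphism above says that $\h$ annihilates $[f,e]$ for $f\in\wg$. Identities of this form appear in \cite[Lemmas~1 and~8]{CNWZ}, and they are the model for that step.
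\hfill$\diamondsuit$\end{remark}

\begin{remark}
By Lemma~\ref{l:de}, Theorem~\ref{th:deg} can be iterated. So the metric Lie algebra of any $G$-$GO$ nilmanifold of signature $(p,q)$ is obtained, by at most $\min(p,q)$ double extensions, from that of a $GO$ nilmanifold with nondegenerate derived algebra.
\hfill$\diamondsuit$\end{remark}

\end{document}
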